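\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\sD}{\mathscr D}
\newcommand{\Inst}{\mathrm{Inst}}

\begin{document}

\title[An elementary proof of cohomological connectivity]{An elementary proof of the cohomological connectivity of perturbations of map-germs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58K15, 58K60, 32S30}

\begin{abstract}
Liu, Pe\~nafort Sanchis and Zach showed that the dimension of the instability locus of a map-germ $(\C^n,S)\to(\C^p,0)$ controls the degrees in which the image, or the discriminant, of a perturbation can have reduced cohomology. We give a short proof, for all dimensions and coranks, which uses no perverse sheaves. Its main step is to cut a neighbourhood of the singular point into three pieces and to look at their cohomology with compact supports.
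\end{abstract}

\maketitle

\section{Introduction}

In this note we give a new proof of the bounds of Liu, Pe\~nafort Sanchis and Zach \cite{LPZ} on the vanishing cohomology of map-germs whose instability need not be isolated. The original proof rests on the theory of perverse sheaves. It uses the perversity of the constant sheaf on a hypersurface, the preservation of perversity by vanishing cycles and, in higher codimension, Houston's perversity theorem for alternating sheaves \cite{Ho00}, together with a spectral sequence of vanishing cycles.

We need none of these. Apart from long exact sequences and Poincar\'e duality, we use two classical tools. One is the vanishing of the homology of a Stein space above its dimension. The other is Thom's isotopy lemma, with the stratifications that go with it, which is already needed to define a perturbation.

Cohomology is taken with coefficients in $\C$. All our spaces are triangulable, so singular and sheaf cohomology agree.

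\subsection{The Milnor fibration}\label{secMilnor}
By a \emph{family} we mean a germ of analytic set $Z\subset(\C^N\times\C,0)$, or a small representative of it. The coordinates are $(x,t)$, and $Z_\delta$ is the fibre over $t=\delta$. Let $h$ be a holomorphic map whose only zero on $Z_0$ is the origin, for example $h=x$. Take a small $r>0$, an open disc $T$ around $0$ which is small with respect to $r$, and $\delta\in T^*=T\setminus\{0\}$. We call
\[
 (E,M)=\bigl(Z\cap\{|h|<r,\ t\in T\},\ Z\cap\{|h|<r,\ t=\delta\}\bigr)
\]
the \emph{Milnor pair} of $Z$, and $M$ its \emph{Milnor fibre}. Both spaces are Stein.

We use the Milnor--L\^e fibration theorem in its usual form \cite{Le,LT}. The space $E$ is contractible, so that $\tilde H^q(M)\cong H^{q+1}(E,M)$, and $t\colon E\to T$ is locally trivial over $T^*$. If $r'<r$ and $T$ is small with respect to both radii, the inclusion of one Milnor fibre into the other is a homotopy equivalence. The homotopy type of $M$ does not depend on $h$ either, since the neighbourhoods given by two choices of $h$ can be nested alternately.

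For the graph $Z=\{g(x)=t\}$ of a function whose critical locus has dimension $d$, Kato and Matsumoto \cite{KM} proved that $M$ is $(N-d-2)$-connected. This is the model for the results below.

\subsection{The fibration of an unfolding}
Let $f\colon(\C^n,S)\to(\C^p,0)$ be a map-germ, with $S$ finite. We write $\Sigma(f)$ for the set where $\mathrm df$ fails to be surjective, and $\Delta(f)=f(\Sigma(f))$ for the discriminant. The germ is \emph{$\cK$-finite} if it is finite on $\Sigma(f)$. For $p>n$ this means that $f$ is finite, and $\Delta(f)$ is then its image.

Let $F(x,t)=(f_t(x),t)$ be a one-parameter unfolding of a $\cK$-finite germ $f=f_0$. Then $F$ is $\cK$-finite and $\Delta(F)$ is a family. As in \cite{LPZ}, we take a representative $F\colon X\to B_r\times T$, where $B_r\subset\C^p$ is an open ball and $r$, $T$ are chosen for $\Delta(F)$ as above. For $\delta\in T^*$, the map $f_\delta$ is a \emph{perturbation} of $f$; it need not be stable. Its discriminant is the Milnor fibre of $\Delta(F)$. When $p>n$ we write $\cY$ and $Y_\delta$ for the images of $F$ and $f_\delta$.

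\section{Main results}

Throughout, $d$ is the dimension of the instability locus $\Inst(f)\subset\C^p$. A stable germ has only trivial unfoldings, so we assume that $f$ is unstable, that is, $d\geq0$. The following are the connectivity theorems of \cite[Section 2]{LPZ}.

\begin{thm}\label{thmDisc}
If $f\colon(\C^n,S)\to(\C^p,0)$ is $\cK$-finite and $p\leq n$, then every perturbation has $\tilde H^q(\Delta(f_\delta))=0$ for $q\notin[p-1-d,p-1]$.
\end{thm}

\begin{thm}\label{thmHyp}
If $f\colon(\C^n,S)\to(\C^{n+1},0)$ is finite, then every perturbation has $\tilde H^q(Y_\delta)=0$ for $q\notin[n-d,n]$.
\end{thm}

The \emph{source double point space} $D(f)$ of a finite map is the analytic set of points which are non-immersive or share their image with another point.

\begin{thm}\label{thmDouble}
Let $f\colon(\C^n,S)\to(\C^{n+1},0)$ be finite, let $f_\delta$ be a perturbation, and let $M$ be the part of $D(f_\delta)$ lying in one branch of the source. Then $\tilde H^q(M)=0$ for $q\notin[n-1-d,n-1]$.
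\end{thm}

For $p>n$, put
\[
 e_k=kn-(k-1)p .
\]
A finite germ is \emph{dimensionally correct} if, for all $k\geq2$, the multiple point space $D^k(f)$ (see Section \ref{secMult}) is empty or has dimension $e_k$.

\begin{thm}\label{thmMain}
Let $f\colon(\C^n,S)\to(\C^p,0)$ be dimensionally correct, with $p>n$, and let $f_\delta$ be a perturbation. If $\tilde H^q(Y_\delta)\neq0$, then
\[
 q=kn-(k-1)(p-1)-s
\]
for some $1<k\leq\left\lfloor\frac p{p-n}\right\rfloor$ and $0\leq s\leq d$.
\end{thm}

\begin{rem}
For stable perturbations and $d=0$, the results on images and discriminants go back to Mond \cite{Mo}, Damon and Mond \cite{DM}, Goryunov and Mond \cite{GM} and Houston \cite{Ho97,Ho08}. Pe\~nafort Sanchis and Zach \cite{PZ} allowed any $d$ for stable perturbations of dimensionally correct germs of corank one. They applied a Kato--Matsumoto theorem to the multiple point spaces, which are complete intersections in that case.

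We deduce all four theorems from one Kato--Matsumoto bound, Proposition \ref{propKey}, which only counts equations. Bounds of this kind are known through rectified homological depth and perverse sheaves; see \cite{HL} and \cite[Section 4]{MS}. What this note contributes is the direct proof of that proposition and the short route from it to the theorems. That route uses two older ideas. The resolution in Lemma \ref{lemImage} is due to Goryunov and Mond \cite{GM}. The exchange of multiple point spaces for full fibre products, which have few equations and the same alternating cohomology, is due to Houston; see \cite{Ho97} and the account in \cite{CM}. We prove what we need of both.
\end{rem}

\subsection{Remarks on generality}
In \cite{LPZ}, Theorem \ref{thmMain} is proved for monogerms, and its extension to multigerms is asserted in a remark. Here multigerms cost nothing extra. The proofs of Theorems \ref{thmDisc}--\ref{thmDouble} also work unchanged with integer coefficients.

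Theorem \ref{thmDouble} is stated in \cite{LPZ} for the whole of $D(f_\delta)$. This is the same statement for monogerms, and for multigerms in positive degrees. In degree zero it has to be read branch by branch, because the branches are disjoint. The results of \cite{LPZ} on monodromy are a separate matter, which we do not treat.

\section{Preliminaries}

\subsection{Stability}\label{secStab}
The instability locus is an analytic set, and for $y\notin\Inst(f)$ the germ of $f$ at $\Sigma(f)\cap f^{-1}(y)$ is stable \cite{MN}. By the definition of stability, there are then unfoldings $(\phi_t,t)$ and $(\psi_t,t)$ of the identity, at this finite set and at $y$ respectively, such that
\begin{equation}\label{eqTriv}
 \psi_t\circ f_t=f\circ\phi_t .
\end{equation}
We say that a family $Z$ is \emph{trivial outside} $I\subset Z_0$ if, near each point of $Z_0\setminus I$, some local biholomorphism preserving $t$ carries $Z$ to $Z_0\times\C$. By \eqref{eqTriv}, the family $\Delta(F)$ is trivial outside $\Inst(f)$.

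\subsection{Stein spaces}
A Stein space of dimension $N$ has the homotopy type of a CW complex of real dimension at most $N$ (\cite{AF} for manifolds, \cite{Ha} in general). This gives all our upper bounds. For the lower bounds we use the following form of the usual argument behind Lefschetz theorems. Its point is that an inequality $|g|\leq a$ costs no more than an equation $g=0$.

\begin{lem}\label{lemStein}
Let $g_1,\dots,g_m$ be holomorphic functions on a Stein manifold $V$ of pure dimension $N$, and let $K_1,\dots,K_m\subset\C$ be closed. Then $C=\bigcap_i g_i^{-1}(K_i)$ satisfies $H^j_c(C)=0$ for $j<N-m$.
\end{lem}

\begin{proof}
For $m=0$, Poincar\'e duality gives $H^j_c(V)\cong H_{2N-j}(V)=0$ for $j<N$. For $m>0$, let $C'=\bigcap_{i<m}g_i^{-1}(K_i)$ and $V'=g_m^{-1}(\C\setminus K_m)$. The manifold $V'$ is Stein, since the graph of $g_m$ embeds it as a closed submanifold of $V\times(\C\setminus K_m)$. As $C'\setminus C=C'\cap V'$, there is an exact sequence
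\[
 H^j_c(C')\to H^j_c(C)\to H^{j+1}_c(C'\cap V').
\]
For $j<N-m$ the outer terms vanish by induction, applied to $V$ and to $V'$.
\end{proof}

\subsection{Families defined by few equations}
In this subsection, $Z\subset(\C^N\times\C,0)$ is a family which is trivial outside an analytic set $I$ of dimension at most $d$. For $P\subset\C^N$ and $U\subset\C$ we write $Z(P,U)=Z\cap(P\times U)$.

We first cut the Milnor ball by $d$ inequalities, so that what remains of its boundary sphere misses $I$. The proof is the usual proof of the fibration theorem \cite{Le}, for a neighbourhood with corners.

\begin{lem}\label{lemBox}
There are linear forms $\ell_1,\dots,\ell_d$ on $\C^N$, arbitrarily small numbers $a_0,\dots,a_d>0$ and a disc $T$ around $0$ such that, for
\[
 Q=\{|x|\leq a_0,\ |\ell_1|\leq a_1,\dots,|\ell_d|\leq a_d\},\qquad A=Q\cap\{|x|=a_0\},
\]
the projections $Z(Q\setminus A,T^*)\to T^*$ and $Z(A,T)\to T$ are locally trivial.
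\end{lem}

\begin{proof}
Choose the $\ell_i$ so that, near the origin, they have no common zero on $I\setminus\{0\}$. If $a_0$ is small and the other $a_i$ are much smaller, then $A\cap I=\emptyset$. This is an open condition on $(a_0,\dots,a_d)$.

We use one Whitney stratification of $Z$ for each projection. In the first, $Z_0$ is a union of strata, $t$ is a submersion on the other strata, and Thom's condition holds \cite{Hi}: at a point $z\in Z_0$ of a stratum $R$, any limit of tangent spaces to fibres of $t$ in a stratum contains $T_z(R\cap Z_0)$.

The second is the canonical Whitney stratification \cite[Chapter VI]{Te}, which is invariant under local biholomorphisms. Near a point of $Z_0\setminus I$ it is therefore invariant under the translations in $t$ given by a trivialization. Hence $t$ is a submersion on all strata there, and Thom's condition at that point follows from Whitney's condition (a).

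By Sard's theorem we may choose the $a_i$ so that $Q$ is a manifold with corners, with faces transverse to the strata in $Z_0$ of the first stratification and to the manifolds $(R\cap Z_0)\setminus I$ of the second. By Thom's condition and compactness, the fibres of $t$ in the strata remain transverse to the faces for small $t$. This holds on all of $Q$ for the first stratification, and along $A$ for the second.

Intersecting strata with faces thus gives Whitney stratifications of $Z(Q,T^*)$ and $Z(A,T)$ on which $t$ is a proper stratified submersion, to $T^*$ and to $T$ respectively. By Thom's first isotopy lemma \cite[I.1.5]{SMT}, such a map has local trivializations which preserve the strata.
\end{proof}

\begin{prop}\label{propKey}
Suppose in addition that $Z$ is the zero set of $m$ holomorphic functions. Then its Milnor pair satisfies
\[
 H^j(E,M)=0\quad\text{for } j\leq N-m-d .
\]
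\end{prop}

No assumption is made on the dimensions of the components of $Z$.

\begin{proof}
Take $h=x$ and fix $j\leq N-m-d$. Choose, in this order, a small ball $B_r\subset\C^N$, a set $Q\subset B_r$ as in Lemma \ref{lemBox}, a ball $B_{r'}\subset Q$, and a small $\delta>0$. Let $U=\{|t|<\delta\}$. Since $Z(Q,\bar U)$ is compact,
\begin{equation}\label{eqPair}
 H^j\bigl(Z(Q,\bar U),Z(Q,\delta)\bigr)=H^j_c\bigl(Z(Q,\bar U\setminus\{\delta\})\bigr).
\end{equation}
We cut the space on the right into three pieces, each of which has $H^j_c=0$.
\begin{enumerate}
\item $Z(Q\setminus A,U)$ is defined in the Stein manifold $B_{a_0}\times U$, of dimension $N+1$, by $m$ equations and $d$ inequalities. Lemma \ref{lemStein} applies, because $j<N+1-m-d$.
\item $Z(Q\setminus A,\partial U\setminus\{\delta\})$ is a bundle over an open arc, so its $H^j_c$ is $H^{j-1}_c(Z(Q\setminus A,\delta))$. Lemma \ref{lemStein} applies in $B_{a_0}$, because $j-1<N-m-d$.
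\item $Z(A,\bar U\setminus\{\delta\})$ is a product $L\times(\bar U\setminus\{\delta\})$, where $L=Z(A,0)$ is compact. Its $H^j_c$ is $H^j(L\times\bar U,L\times\{\delta\})=0$.
\end{enumerate}
The third piece is closed, and the second is closed in the complement of the third. By the long exact sequence for compact supports, the group \eqref{eqPair} vanishes.

Now consider the inclusions
\[
 \bigl(Z(B_{r'},\bar U),Z(B_{r'},\delta)\bigr)\subset
 \bigl(Z(Q,\bar U),Z(Q,\delta)\bigr)\subset
 \bigl(Z(B_r,\bar U),Z(B_r,\delta)\bigr).
\]
By Section \ref{secMilnor}, the outer pairs are deformation retracts of Milnor pairs, and the composite induces an isomorphism on $H^j$. This isomorphism factors through zero, so $H^j(E,M)=0$.
\end{proof}

\section{Proof of Theorems \ref{thmDisc}, \ref{thmHyp} and \ref{thmDouble}}

\begin{proof}[Proof of Theorems \ref{thmDisc} and \ref{thmHyp}]
For $p\leq n+1$, the discriminant $\Delta(F)\subset\C^p\times\C$ is a hypersurface. Indeed, every component of $\Sigma(F)$ has dimension at least $p$. This is clear for $p=n+1$, and otherwise $\Sigma(F)\subset\C^{n+1}$ is defined by the maximal minors of a $p\times n$ matrix. The same bound holds for $\Delta(F)$ by $\cK$-finiteness, and equality holds by Sard's theorem.

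So $\Delta(F)$ is the zero set of one function, and it is trivial outside $\Inst(f)$. Proposition \ref{propKey}, with $N=p$ and $m=1$, gives $\tilde H^q(\Delta(f_\delta))=0$ for $q<p-1-d$. The group also vanishes for $q>p-1$, because $\Delta(f_\delta)$ is Stein and, by Sard's theorem, has dimension at most $p-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDouble}]
The space $M$ is the Milnor fibre of $D(F)$ at a point of $S\times\{0\}$, for $h=f_t(x)$. The branch containing $M$ is a Milnor fibre of the product family $\C^n\times\C$, hence a contractible Stein manifold. Either $M$ is the whole branch, or it is Stein of dimension less than $n$. In both cases $\tilde H^q(M)=0$ for $q>n-1$.

For the lower bound we may assume $d<n$. Then $f$ is generically stable, hence generically one-to-one. So is $F$, because $D(F)\cap\{t=0\}=D(f)$. The source double point space of a finite, generically one-to-one germ $(\C^{n+1},S\times\{0\})\to(\C^{n+2},0)$ is a hypersurface \cite[Lemma 2.3 and its proof]{MNP}. By \eqref{eqTriv}, $D(F)$ is trivial outside $f^{-1}(\Inst(f))$, which has dimension $d$. Now apply Proposition \ref{propKey} with $N=n$ and $m=1$.
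\end{proof}

\section{Multiple point spaces}\label{secMult}

For $p>n+1$ the image may need many equations, but the fibre products
\[
 W^k=\{(x_1,\dots,x_k,t)\mid (x_i,t)\in X,\ f_t(x_1)=\dots=f_t(x_k)\}\subset\C^{kn}\times\C
\]
need only $(k-1)p$. Let $\sD^k=\sD^k(F)$ be the closure in $W^k$ of the set of points whose entries $x_i$ are pairwise distinct. It is a union of irreducible components of $W^k$. The symmetric group $\mathfrak S_k$ acts on both spaces, and the natural map $\varepsilon\colon W^k\to\cY$ is finite and invariant.

\begin{ex}
For $f_t(x)=(x^2,x^3-tx)$, the set $W^2\subset\C^3$ is the union of the plane $\{x_1=x_2\}$ and the curve $\sD^2=\{x_2=-x_1,\ t=x_1^2\}$. It is not a complete intersection, but Proposition \ref{propKey} applies to it with $m=2$.
\end{ex}

The \emph{multiple point space} $D^k(f)$ is, by definition, the central fibre of $\sD^k(G)$, where $G$ is a stable unfolding of $f$ with any number of parameters. Such an unfolding exists for every finite germ, and its choice is immaterial \cite{Ga,NP}. Taking for $G$ a stable unfolding of $F$, we get
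\begin{equation}\label{eqIncl}
 \sD^k\cap\{t=0\}\subset D^k(f).
\end{equation}
This is all we need to know about $D^k(f)$.

The next lemma lets us take the lower bound from $W^k$, which has few equations, and the upper bound from $\sD^k$, which has small dimension.

\begin{lem}\label{lemImage}
If $H^j(\cY,Y_\delta)\neq0$, then for some $k\geq1$ the groups
\[
 H^{j-k+1}(W^k,W^k_\delta)\quad\text{and}\quad H^{j-k+1}(\sD^k,\sD^k_\delta)
\]
are both nonzero.
\end{lem}

\begin{proof}
Let $\cC^k$ be the direct summand of $\varepsilon_*\C_{W^k}$ on which $\mathfrak S_k$ acts by the sign. Its stalk at $y\in\cY$ consists of the alternating functions on $F^{-1}(y)^k$. These vanish on tuples with a repeated entry, so restriction identifies $\cC^k$ with the sign summand of $\varepsilon_*\C_{\sD^k}$ as well. Direct image under a finite map preserves cohomology. Hence $H^{j-k+1}(\cY,Y_\delta;\cC^k)$ is a direct summand of both groups in the statement, and it is enough to show that it is nonzero for some $k$.

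The alternating sums of the pull-backs along the maps $W^{k+1}\to W^k$ which omit one entry give a complex
\[
 0\to\C_{\cY}\to\cC^1\to\cC^2\to\cdots .
\]
It is exact, because its stalk at $y$ is the augmented cochain complex of the simplex with vertex set $F^{-1}(y)$. Let $\mathcal Z^k$ be the kernel of $\cC^k\to\cC^{k+1}$, so that $\mathcal Z^1=\C_{\cY}$. We have exact sequences
\[
 H^{j-k}(\cY,Y_\delta;\mathcal Z^{k+1})\to H^{j-k+1}(\cY,Y_\delta;\mathcal Z^k)\to H^{j-k+1}(\cY,Y_\delta;\cC^k).
\]
If the last term vanished for all $k$, then $H^j(\cY,Y_\delta)$ would be a quotient of $H^{-1}(\cY,Y_\delta;\mathcal Z^{j+2})=0$.
\end{proof}

\section{Proof of Theorem \ref{thmMain}}

We may shrink $r$ and then $T$ without changing the homotopy type of $Y_\delta$. By \eqref{eqIncl} and dimensional correctness, we may therefore assume that $\sD^k$ is empty whenever $e_k<0$, that is, whenever $k>p/(p-n)$. For the finitely many remaining $k$ we may assume the following:
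\begin{itemize}
\item $\dim\sD^k_\delta\leq e_k$ and $\dim\sD^k\leq e_k+1$, by \eqref{eqIncl} and semicontinuity of fibre dimension;
\item $(W^k,W^k_\delta)$ is the disjoint union of the Milnor pairs of $W^k$ at the points of $S^k\times\{0\}$, for $h=f_t(x_1)$.
\end{itemize}

Suppose that $\tilde H^q(Y_\delta)\cong H^{q+1}(\cY,Y_\delta)$ is nonzero. Lemma \ref{lemImage} gives a $k\geq1$ such that, with $i=q-k+2$,
\[
 H^i(\sD^k,\sD^k_\delta)\neq0\quad\text{and}\quad H^i(W^k,W^k_\delta)\neq0 .
\]

The first condition forces $\sD^k\neq\emptyset$, so $k\leq p/(p-n)$. It also forces $i\leq e_k+1$, because $\sD^k$ and $\sD^k_\delta$ are Stein of dimensions at most $e_k+1$ and $e_k$.

The second condition excludes $k=1$, because the germs of $W^1$ are product families and have contractible Milnor fibres. Moreover, $W^k\subset\C^{kn}\times\C$ is the zero set of $(k-1)p$ functions. By \eqref{eqTriv}, the maps
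\[
 (x_1,\dots,x_k,t)\mapsto(\phi_t(x_1),\dots,\phi_t(x_k),t)
\]
show that it is trivial outside $\varepsilon^{-1}(\Inst(f)\times\{0\})$, a set of dimension at most $d$. So Proposition \ref{propKey} forces $i>e_k-d$.

Thus $s=e_k+1-i$ satisfies $0\leq s\leq d$, and
\[
 q=e_k+k-1-s=kn-(k-1)(p-1)-s ,
\]
as claimed. \qed

\begin{thebibliography}{99}

\bibitem{AF} A. Andreotti and T. Frankel, \emph{The Lefschetz theorem on hyperplane sections}, Ann. of Math. \textbf{69} (1959), 713--717.

\bibitem{CM} J. L. Cisneros-Molina and D. Mond, \emph{Multiple points of a simplicial map and image-computing spectral sequences}, arXiv:1911.11095.

\bibitem{DM} J. Damon and D. Mond, \emph{$\mathcal A$-codimension and the vanishing topology of discriminants}, Invent. Math. \textbf{106} (1991), 217--242.

\bibitem{Ga} T. Gaffney, \emph{Multiple points and associated ramification loci}, Proc. Sympos. Pure Math. \textbf{40}, Part 1 (1983), 429--437.

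\bibitem{SMT} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem{GM} V. Goryunov and D. Mond, \emph{Vanishing cohomology of singularities of mappings}, Compositio Math. \textbf{89} (1993), 45--80.

\bibitem{Ha} H. A. Hamm, \emph{Zum Homotopietyp Steinscher R\"aume}, J. Reine Angew. Math. \textbf{338} (1983), 121--135.

\bibitem{HL} H. A. Hamm and L\^e D. T., \emph{Rectified homotopical depth and Grothendieck conjectures}, The Grothendieck Festschrift II, Birkh\"auser, 1990, 311--351.

\bibitem{Hi} H. Hironaka, \emph{Stratification and flatness}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 199--265.

\bibitem{Ho97} K. Houston, \emph{Local topology of images of finite complex analytic maps}, Topology \textbf{36} (1997), 1077--1121.

\bibitem{Ho00} K. Houston, \emph{Perverse sheaves on image multiple point spaces}, Compositio Math. \textbf{123} (2000), 117--130.

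\bibitem{Ho08} K. Houston, \emph{Homotopy type of disentanglements of multi-germs}, arXiv:0807.3662.

\bibitem{KM} M. Kato and Y. Matsumoto, \emph{On the connectivity of the Milnor fiber of a holomorphic function at a critical point}, Manifolds---Tokyo 1973, Univ. Tokyo Press, 1975, 131--136.

\bibitem{Le} L\^e D. T., \emph{Some remarks on relative monodromy}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 397--403.

\bibitem{LT} L\^e D. T. and B. Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney II}, Proc. Sympos. Pure Math. \textbf{40}, Part 2 (1983), 65--103.

\bibitem{LPZ} Y. Liu, G. Pe\~nafort Sanchis and M. Zach, \emph{Cohomological connectivity of perturbations of map-germs}, Math. Nachr., doi:10.1002/mana.202200460; cited from arXiv:2103.14685.

\bibitem{MNP} W. L. Marar, J. J. Nu\~no-Ballesteros and G. Pe\~nafort Sanchis, \emph{Double point curves for corank 2 map germs from $\C^2$ to $\C^3$}, Topology Appl. \textbf{159} (2012), 526--536.

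\bibitem{MS} L. Maxim and J. Sch\"urmann, \emph{Constructible sheaf complexes in complex geometry and applications}, arXiv:2105.13069.

\bibitem{Mo} D. Mond, \emph{Vanishing cycles for analytic maps}, Lecture Notes in Math. \textbf{1462}, Springer, 1991, 221--234.

\bibitem{MN} D. Mond and J. J. Nu\~no-Ballesteros, \emph{Singularities of mappings}, Grundlehren Math. Wiss. \textbf{357}, Springer, 2020.

\bibitem{NP} J. J. Nu\~no-Ballesteros and G. Pe\~nafort Sanchis, \emph{Multiple point spaces of finite holomorphic maps}, arXiv:1509.04990.

\bibitem{PZ} G. Pe\~nafort Sanchis and M. Zach, \emph{Kato--Matsumoto-type results for disentanglements}, arXiv:1807.07183.

\bibitem{Te} B. Teissier, \emph{Vari\'et\'es polaires II. Multiplicit\'es polaires, sections planes, et conditions de Whitney}, Lecture Notes in Math. \textbf{961}, Springer, 1982, 314--491.

\end{thebibliography}

\end{document}
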